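# Vertex finiteness without JSJ decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all four cases of the vertex finiteness theorem of Guirardel and Levitt. It uses no JSJ decomposition and no orbifolds. Folding the triangles of a presentation shows that, up to automorphisms, one tree dominates infinitely many terms of any sequence of acylindrical trees. The vertex groups are then read off from their actions on that tree. The proof extends to virtually abelian parabolic subgroups, a case Guirardel and Levitt left open.

## 1. Introduction

Let $G$ be a finitely generated group and $\mathcal A$ a family of subgroups. An *$\mathcal A$-tree* is a simplicial tree on which $G$ acts without inversions and with edge stabilizers in $\mathcal A$. A group is *CSA* if its maximal abelian subgroups are malnormal.

**Theorem 1** (Guirardel–Levitt [GL16, Theorem 1.2]). *In each of the following cases, the vertex stabilizers of minimal $\mathcal A$-trees fall into finitely many isomorphism classes.*

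1. *$G$ is finitely generated, and $\mathcal A$ consists of the finite subgroups of order at most $k$.*
2. *$G$ is hyperbolic relative to virtually polycyclic subgroups, and $\mathcal A$ consists of the virtually cyclic subgroups, finite or infinite.*
3. *$G$ is hyperbolic relative to finitely generated abelian subgroups, and $\mathcal A$ consists of the virtually abelian subgroups.*
4. *$G$ is finitely generated, torsion-free and CSA, its abelian subgroups are finitely generated of bounded rank, and $\mathcal A$ consists of the abelian subgroups.*

**Previous work.** The case of one-ended hyperbolic groups is due to Sela [Sel] and Delzant [De]. The only proof of the full theorem that I know is the original one. It treats (1) with the theory of deformation spaces. For (2)–(4) it uses the canonical JSJ decomposition, the description of its flexible vertices by 2-orbifolds, and its compatibility with all other splittings. It analyses the one-edge refinements of this decomposition in six cases. Two inductions then pass to groups with infinitely many ends and to splittings with several edges.

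**What is new.** We replace all of this by two propositions, valid in all four cases. A subgroup is *elliptic* in a tree if it fixes a vertex. A tree $S$ *dominates* $T$ if the vertex stabilizers of $S$ are elliptic in $T$. We call a tree *acylindrical* if every segment of length 3 has finite stabilizer. For $\alpha\in\operatorname{Aut}(G)$, let $T^\alpha$ be the tree $T$ with $g$ acting as $\alpha(g)$.

**Proposition A.** *For every sequence of acylindrical $\mathcal A$-trees $T_n$, there are an $\mathcal A$-tree $S$ and automorphisms $\alpha_n$ of $G$ such that $S$ dominates $T_n^{\alpha_n}$ for infinitely many $n$.*

**Proposition B.** *Fix an $\mathcal A$-tree $S$. The vertex stabilizers of the acylindrical $\mathcal A$-trees dominated by $S$ fall into finitely many isomorphism classes.*

Proposition B is a direct count. It handles any number of edges, with finite and infinite edge groups together, so both inductions disappear. Since $S$ is arbitrary, no structure theory is needed to produce it. Beyond Bass–Serre theory and basic properties of the groups involved, we quote only classical accessibility theorems and, in case (4), Scott's refinement of Grushko's theorem. We use no result of [GL16].

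The method also answers a question in [GL16, Remark 1.3].

**Theorem 2.** *Case (3) remains true if the parabolic subgroups are finitely generated and virtually abelian.*

**Sources of ideas.** For one-ended groups, Proposition A is a form of the acylindrical super-accessibility of Sela and Delzant. We prove it in full, by a folding version of Delzant's method [De], which descends from Dunwoody's tracks [Du]. Lemma 1 is a variant of the tree of cylinders [GL11]. Section 4 borrows Delzant's use of Scott's theorem [Sw] and a standard argument on chains of refinements [GL17]. The elementary algebra in Lemma 5 overlaps with [GL16, §2.2].

## 2. Preliminaries

### Trees

We use the following standard facts about actions of finitely generated groups on trees.

**(T1) Reducing.** One can pass to a minimal subtree, which has finite quotient. One can then collapse edges until the tree is *reduced*: no edge $[x,y]$ with $x,y$ in different orbits has the same stabilizer as $x$. This preserves the elliptic subgroups and acylindricity. It creates no new vertex stabilizers, and it loses only those that fix an edge.

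**(T2) Blowing up.** For one vertex $v$ in each orbit of $T$, let $S_v$ be a $G_v$-tree in which the stabilizers of the edges at $v$ are elliptic. Equivariantly replacing $v$ by $S_v$ gives a tree that collapses onto $T$. If all edge stabilizers of $T$ are elliptic in a tree $U$, we may take every $S_v=U$. The result, *$T$ blown up by $U$*, dominates both $T$ and $U$.

**(T3)** If edge stabilizers are finitely generated, so are vertex stabilizers. If the group is finitely presented and edge stabilizers are finite, vertex stabilizers are finitely presented.

**(T4)** A virtually polycyclic group preserves a vertex or a line.

We also use two accessibility theorems, valid for every finitely generated $G$ and every $k$.

**(L)** (Linnell [Li].) There is a $G$-tree with finite quotient and edge stabilizers of order at most $k$, whose vertex stabilizers do not split over groups of order at most $k$.

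**(W)** (Weidmann [We, Theorem 1].) There is a bound on the number of edge orbits of reduced $G$-trees in which segments of length 3 have stabilizers of order at most $k$.

### The groups

In cases (2) and (3), $G$ is finitely presented and has finitely many conjugacy classes of finite subgroups. Let $\mathcal M$ consist of the infinite maximal parabolic subgroups and the maximal loxodromic virtually cyclic subgroups. (See [Os] and [GL15, §3] for the basic properties of relatively hyperbolic groups, and [Seg] for polycyclic groups.) In case (4), let $\mathcal M$ consist of the nontrivial maximal abelian subgroups. In case (1), let $\mathcal M=\varnothing$. In all cases:

**(F1)** The members of $\mathcal M$ are virtually polycyclic and self-normalizing, and distinct members have finite intersection. Each infinite $A\in\mathcal A$ lies in a unique member $M(A)$.

**(F2)** The groups in $\mathcal A$ are virtually cyclic or finitely generated abelian, and they fall into finitely many isomorphism classes.

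For (F2), recall that an infinite virtually cyclic group has the form $N\rtimes\mathbb Z$ or $N_1*_NN_2$ with $N,N_1,N_2$ finite. Here these finite groups have bounded order.

From now on, $k$ bounds the orders of the finite groups in $\mathcal A$. Ascending chains in $\mathcal A$ stabilize, since they consist of finite groups or lie in one member of $\mathcal M$. We also have:

**(F3)** If an infinite subgroup of $M\in\mathcal M$ is elliptic in an acylindrical tree, then so is $M$.

Indeed, otherwise $M$ preserves a line, and a subgroup of index at most 2 in the elliptic subgroup fixes this line pointwise.

### Making a tree acylindrical

For an $\mathcal A$-tree $T$ and $M\in\mathcal M$, let $T_M$ be the union of the edges fixed by some infinite subgroup of $M$. By (F1), the stabilizers of these edges lie in $M$, and each edge with infinite stabilizer lies in exactly one $T_M$.

Call $T$ *starlike* if, whenever $T_M\ne\varnothing$, the group $M$ fixes a vertex $c_M$ lying on every edge of $T_M$. A starlike tree is acylindrical, because a segment fixed by an infinite group lies in a single $T_M$.

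**Lemma 1.** *For every $\mathcal A$-tree $T$ there is a starlike $\mathcal A$-tree $T^*$ whose vertex stabilizers include those of $T$, and which dominates every acylindrical tree that $T$ dominates. If $T/G$ is finite, so is $T^*/G$.*

*Proof.* Suppose $T_M\neq\varnothing$, and let $L$ be a vertex or line preserved by $M$. For an edge $e$ of $T_M$, a subgroup of index at most 2 in $G_e$ fixes the convex hull of $e\cup L$. So $T_M$ is a subtree containing $L$.

If $L$ is a vertex, put $c_M=L$. Otherwise let $c_M$ be a new vertex with stabilizer $M$. These choices can be made equivariantly, because $M$ is self-normalizing. Replace the edges of $T_M$ by edges joining $c_M$ to each vertex $w\ne c_M$ of $T_M$. The subtrees $T_M$ share no edges, so the result $T^*$ is a tree. It has finite quotient if $T$ does.

The edge $[c_M,w]$ has stabilizer $M\cap G_w$. A subgroup of index at most 2 in this group fixes an edge of $T$, so $M\cap G_w\in\mathcal A$. Thus $T^*$ is a starlike $\mathcal A$-tree. Each new vertex stabilizer $M$ has an infinite subgroup that is elliptic in $T$, so (F3) gives the claim about domination. ∎

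**Proof of Theorem 1 from Propositions A and B.** Suppose $\mathcal A$-trees $T_n$ have pairwise non-isomorphic vertex stabilizers $H_n$. By Lemma 1 we may assume the $T_n$ are acylindrical. By Proposition A, after twisting and passing to a subsequence, one $\mathcal A$-tree dominates them all. Twisting does not change the isomorphism type of $H_n$, so this contradicts Proposition B. ∎

## 3. Proof of Proposition A

**Lemma 2.** *Let $K\le G$ be finitely generated. Let $T_n$ be $\mathcal A$-trees of $K$, with vertices $x_n$ such that $\sup_n d(x_n,gx_n)<\infty$ for each $g\in K$. Then some $\mathcal A$-tree of $K$ dominates infinitely many $T_n$.*

*Proof.* Take the ultraproduct of the graphs $T_n$ along a non-principal ultrafilter. The component $S$ of $(x_n)$ is a tree on which $K$ acts without inversions. A finitely generated group fixing a vertex or an edge of $S$ does the same in almost every $T_n$. Since ascending chains in $\mathcal A$ stabilize, $S$ is an $\mathcal A$-tree.

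Pass to a minimal subtree. It has finitely many vertex orbits, with finitely generated stabilizers by (T3). So it dominates almost every $T_n$. ∎

Recall that $K$ is *finitely presented relative to* subgroups $R_1,\dots,R_p$ if it is obtained from $R_1*\dots*R_p$ by adding finitely many generators and relations. Call $K$ *tame* if this holds for finitely generated subgroups $R_i$ that are elliptic in every acylindrical $\mathcal A$-tree of $K$. Finitely presented groups are tame, with $p=0$. We need $p>0$ only in case (4).

**Lemma 3.** *In cases (2)–(4), Proposition A holds for every tame subgroup $K\le G$ that does not split over a finite group.*

*Proof.* Choose a finite connected graph $Z$, containing disjoint roses $Z_i$ on generating sets of the $R_i$, such that $K$ is the quotient of $\pi_1Z$ by the kernels $N_i$ of $\pi_1Z_i\to R_i$ and by finitely many further loops. After padding short loops with backtracks and adding diagonals to $Z$, we may assume these loops have length 3.

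Let $\Gamma$ be the cover of $Z$ with deck group $K$. Call the lifts of these loops *triangles*, and call the components of the preimages of the $Z_i$ *sheets*. Then $\pi_1\Gamma$ is normally generated by triangles and loops in sheets.

Let $T$ be an acylindrical $\mathcal A$-tree of $K$. Since the $R_i$ are elliptic, there is an equivariant map $f$ from the vertices of $\Gamma$ to those of $T$ that is constant on each sheet. Extend $f$ to the edges by geodesics. Subdivide $\Gamma$ at the preimages of vertices, leaving alone the edges that map to a point.

*Step 1: fold each triangle, stopping two steps short of its centre.* Consider a triangle with corners $x,y,z$, and let $m$ be the median of $f(x),f(y),f(z)$. The two sides leaving $x$ have the same image for their first $\ell=d(f(x),m)$ steps. If $\ell>2$, identify their first $\ell-2$ edges.

Doing this at every corner of every triangle gives a quotient graph $\Gamma'$. The map $f$ factors through $\Gamma'$, and $K$ acts on $\Gamma'$ without inversions. The unfolded part of each triangle becomes a loop of length at most 12, which we call a *short loop*.

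The identifications are folds, so two vertices with the same image in $\Gamma'$ are joined by a path whose image is null-homotopic. Hence $\pi_1\Gamma\to\pi_1\Gamma'$ is onto. So $\pi_1\Gamma'$ is normally generated by short loops and loops in sheets.

*Step 2: the vertex stabilizers of $\Gamma'$ are finite.* Only subdivision vertices are identified with other vertices. Give a label to each vertex $u$ involved in an identification.

- If $u$ is adjacent to an original vertex, that vertex is the corner from which we fold. Take it as the label.
- Otherwise $u$ is at distance at least 2 from both ends of its original edge. Take as label the image under $f$ of the 2-neighbourhood of $u$, which is a segment of length 4 in $T$.

Labels are equivariant. Identified vertices have the same label, because we stopped two steps short. Each label has finite stabilizer, since $K$ acts freely on $\Gamma$ and acylindrically on $T$. So the vertex stabilizers of $\Gamma'$ are finite, and hence have order at most $k$.

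*Step 3: a bounded part of $\Gamma'$ suffices.* Let $\Delta^+\subset\Gamma'$ be the union of all vertices, short loops and sheets. Its number of edge orbits is bounded independently of $T$.

Collapse each component of $\Delta^+$ to a point. By Step 1 the result is a tree, and by Step 2 its edge stabilizers are finite. So $K$ fixes a vertex of this tree; that is, $K$ preserves a component $\Delta$ of $\Delta^+$.

Every edge outside $\Delta^+$ separates $\Gamma'$. So $\Gamma'$ retracts onto $\Delta$, sending each other component of $\Delta^+$ to a point. Hence $\pi_1\Delta$ is normally generated by those short loops and loops in sheets that lie in $\Delta$.

*Step 4: as $T$ varies, there are finitely many pairs $(K,\Delta)$ up to isomorphism.* The quotient graph of groups $\Delta/K$ has boundedly many edges and groups of order at most $k$. Each $Z_i$ whose sheets lie in $\Delta$ embeds in it as a subgraph with trivial groups. There are finitely many possibilities for this graph of groups together with these embeddings. Fix one, with fundamental group $\widehat K$ and Bass–Serre tree $\widetilde\Delta$. By [Ser, I.5.4],
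$$(K,\Delta)\cong(\widehat K/N,\ \widetilde\Delta/N),\qquad N=\pi_1\Delta .$$

By Step 3, $N$ is normally generated in $\widehat K$ by the fixed subgroups $N_i$ of the embedded $Z_i$, and by some elements that move a vertex of $\widetilde\Delta$ by at most 12. Such elements form finitely many conjugacy classes, since $\widehat K$ acts properly and cocompactly on the locally finite tree $\widetilde\Delta$. So there are finitely many possibilities for $N$.

*Conclusion.* Given trees $T_n$, construct $f_n:\Delta_n\to T_n$ as above. By Step 4, after passing to a subsequence, there are $\alpha_n\in\operatorname{Aut}(K)$ and $\alpha_n$-equivariant isomorphisms $\Delta_1\to\Delta_n$. Composing with $f_n$ gives equivariant 1-Lipschitz maps $\Delta_1\to T_n^{\alpha_n}$. Apply Lemma 2 to the images of one vertex. ∎

**Proof of Proposition A.** Let $D$ be the tree given by (L). In case (1), $D$ dominates every $\mathcal A$-tree, and we are done.

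In the other cases, let $K$ be a vertex stabilizer of $D$. It does not split over a finite group. It is tame, by (T3) in cases (2) and (3), and by Lemma 4 below in case (4). By Lemma 3, after passing to a subsequence, an $\mathcal A$-tree $S_K$ of $K$ dominates every $(T_n|_K)^{\beta_n}$, for some $\beta_n\in\operatorname{Aut}(K)$. It remains to extend these automorphisms to $G$.

The group $K$ has finitely many conjugacy classes of finite subgroups. This is clear for those that fix an edge of $D$. The others fix a single vertex, so they are conjugate in $K$ whenever they are conjugate in $G$.

It follows that the automorphisms of $K$ that act as a conjugation on each finite subgroup form a subgroup of finite index. Pass to a subsequence in which the $\beta_n$ lie in one right coset of it. Replacing $\beta_n$ by $\beta_n\beta_1^{-1}$, and twisting $S_K$ by $\beta_1^{-1}$, we may assume that they lie in the subgroup itself.

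Do this for each vertex group $K$ of $D/G$. Automorphisms of the vertex groups that act as conjugations on the incident edge groups extend, up to conjugation on each vertex group, to an automorphism $\alpha_n$ of $G$. Blow up $D$ using the trees $S_K$. The resulting $\mathcal A$-tree dominates every $T_n^{\alpha_n}$. ∎

## 4. CSA groups that are not finitely presented

This section is needed only for case (4). Call a group *indecomposable* if it is not trivial, not $\mathbb Z$, and not a nontrivial free product. We use two classical facts.

**(D)** (Dunwoody [Du]; in this form, see [GL17].) Let $P$ be finitely presented, and let $Y_1,Y_2,\dots$ be minimal $P$-trees such that each $Y_{n+1}$ collapses onto $Y_n$. Then some $P$-tree with finite quotient dominates every $Y_n$.

**(S)** (Scott, Delzant; see [Sw, Theorem 2.1].) Let $G$ be finitely generated and indecomposable. There is an epimorphism $\pi:P\to G$, with $P$ finitely presented, with the following property. In every $P$-tree with finite quotient and edge stabilizers in $\ker\pi$, some vertex stabilizer maps onto $G$.

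The appendix recalls the short deduction of (S) from [Sc].

**Lemma 4.** *An indecomposable group $G$ as in case (4) is tame.*

This applies to the nontrivial groups $K$ above, since they inherit the hypotheses of (4).

*Proof.* Let $\mathcal T$ be the set of reduced acylindrical $\mathcal A$-trees, preordered by domination. Their edge stabilizers are nontrivial, hence infinite.

*Step 1: $\mathcal T$ has a maximal element.* Up to mutual domination, a tree in $\mathcal T$ is determined by finitely many finitely generated subgroups, so there are countably many classes. By Zorn's lemma, it suffices to find an upper bound for a sequence $T_n\in\mathcal T$ in which each term dominates the previous one.

For $m<n$ there is an equivariant map $T_n\to T_m$, which is onto by minimality. So each edge stabilizer of $T_m$ contains an edge stabilizer of $T_n$, and is therefore elliptic in $T_n$ by (F3). We can thus put $Y_1=T_1$, and obtain $Y_n$ by blowing up $Y_{n-1}$ by $T_n$ and passing to a minimal subtree. Let $\pi:P\to G$ be as in (S). By (D), some $P$-tree $W$ with finite quotient dominates all $Y_n$. So there are equivariant maps $f_n:W\to T_n$ sending vertices to vertices.

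Collapse the edges of $W$ whose stabilizers are not in $\ker\pi$, and apply (S). We obtain a subgroup $P_0$ that maps onto $G$ and preserves a subtree $W_0$ made of such edges. The ends of an edge of $W_0$ map to vertices of $T_n$ fixed by a common infinite subgroup of $G$, so these vertices are at distance at most 2. Hence, for a vertex $w\in W_0$ and $g\in P_0$,
$$d\big(f_n(w),\pi(g)f_n(w)\big)\le 2\,d(w,gw).$$
By Lemma 2, some $\mathcal A$-tree dominates infinitely many $T_n$, hence all of them. Lemma 1 and (T1) turn it into an upper bound in $\mathcal T$.

*Step 2.* Let $U\in\mathcal T$ be maximal. Let $R_1,\dots,R_p$ be the indecomposable factors in Grushko decompositions of the vertex groups of $U/G$. The edge and vertex groups are finitely generated, so $G$ is finitely presented relative to the $R_i$. We show that each $R_i$ is elliptic in each $T\in\mathcal T$.

Let $T'$ be obtained from $T$ by collapsing the edges whose stabilizers are not elliptic in $U$. Blow up $T'$ by $U$, apply Lemma 1, and reduce. This gives a member of $\mathcal T$ dominating both $T'$ and $U$. By maximality, $U$ dominates $T'$.

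So $R_i$ preserves a subtree of $T$ made of collapsed edges. By (F3), the stabilizer of such an edge has no nontrivial subgroup that is elliptic in $U$, so it meets $R_i$ trivially. Being indecomposable, $R_i$ fixes a vertex of this subtree. ∎

## 5. Proof of Proposition B

We first control the attaching maps. By a *conjugation* $E\to B$ between subgroups of $G$ we mean a restriction of an inner automorphism of $G$.

Fix $E_1,\dots,E_m\in\mathcal A$. A *marked group* is a subgroup $B\le G$ together with conjugations $i_j:E_j\to B$. Two marked groups are *equivalent* if some isomorphism $B\to B'$ carries each $i_j$ to $i'_j$, up to an inner automorphism of $B'$ that may depend on $j$. Replacing a vertex group and its attaching maps by an equivalent marked group does not change the fundamental group of a graph of groups.

**Lemma 5.** *(a) For $E,B\in\mathcal A$, there are finitely many conjugations $E\to B$ modulo $\operatorname{Inn}(B)$.*

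*(b) The marked groups with $B\in\mathcal A$ fall into finitely many equivalence classes.*

*Proof.* A group $B\in\mathcal A$ has finitely many conjugacy classes of finite subgroups. This proves (a) for finite $E$, and lets us discard the finite $E_j$ in (b). If no $E_j$ remains, (b) follows from (F2). So assume that $E$ and the $E_j$ are infinite, and that $m\ge1$.

*Suppose $B$ is virtually cyclic.* We bound the index of the image of $E$ in $B$ in terms of $E$ alone. After conjugating, $E\le B\le M=M(E)$. Choose a series $M_0\triangleright M_1\triangleright\dots\triangleright1$ with infinite cyclic quotients and $[M:M_0]<\infty$. Fix $1\ne a\in E\cap M_0$, say $a\in M_l\setminus M_{l+1}$.

The group $B\cap M_0$ is torsion-free and virtually cyclic, so it has a generator $b$, and $a=b^n$. Then $b\in M_l$, so $n$ divides the nonzero image of $a$ in $M_l/M_{l+1}\cong\mathbb Z$. This bounds $[B:E]\le |n|\,[M:M_0]$.

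Now $B$ has finitely many subgroups of each index, and $\operatorname{Out}(E)$ is finite. So, modulo $\operatorname{Inn}(B)$, only finitely many embeddings $E\to B$ satisfy the bound. With (F2), this gives (a) and (b) for virtually cyclic $B$.

*Otherwise $M=M(B)$ is abelian.* By (F1), two conjugations $E\to M$ differ by an inner automorphism of $M$, so they are equal. This gives (a).

For (b), conjugate so that $M=M(E_1)$. The maps $i_j$ are then determined, and so is the subgroup $A$ generated by their images. Let $B_0/A$ be the torsion subgroup of $B/A$. Then $B=B_0\times\mathbb Z^r$, and the pair $(B_0,r)$ determines the equivalence class. There are finitely many such pairs, since $M/A$ has finite torsion subgroup and finite rank. ∎

**Proof of Proposition B.** By (T1) and Lemma 1, we may assume that $S$ is starlike and $S/G$ is finite. Let $H=G_v$ be a vertex stabilizer of an acylindrical $\mathcal A$-tree $T$ dominated by $S$. By (F2) we may assume $H\notin\mathcal A$, and then by (T1) that $T$ is reduced. By (W), $T/G$ has at most $d$ edges, with $d$ independent of $T$.

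The group $H$ is finitely generated by (T3). We let it act on $S$. Call a vertex $s$ of $S$ *inner* if the fixed set of $G_s$ in $T$ is exactly $\{v\}$. Since $G_s$ always fixes some vertex of $T$, there are two possibilities.

- If $s$ is inner, then $H_s=G_s$. If $gs$ is also inner, then $gv=v$. So there are at most $|V(S/G)|$ orbits of inner vertices under $H$.
- If $s$ is not inner, then $H_s$ fixes an edge of $T$ at $v$. In particular $H_s\in\mathcal A$.

*Step 1: the edge groups.* Call an edge $e$ of $S$ *partial* if $H_e$ is infinite and $H_e\ne G_e$. Its ends are not inner, so their $H$-stabilizers are infinite members of $\mathcal A$ and lie in $M(G_e)$. Hence adjacent partial edges lie in the same $S_M$.

Each component of the union of the partial edges is therefore a star centred at some $c_M$. Its stabilizer in $H$ normalizes $M$, so it fixes $c_M$ and equals $H_{c_M}$. Collapse these components, and reduce the resulting $H$-tree. We get a reduced $H$-tree $S'$ such that:

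- a subgroup of $H$ is elliptic in $S'$ if and only if it is elliptic in $S$;
- each vertex stabilizer is $H_s$ for some vertex $s$ of $S$;
- each edge stabilizer is $G_e$ or a finite subgroup of $G_e$, for some edge $e$ of $S$.

In particular, each edge stabilizer of $S'$ is conjugate in $G$ to a member of a finite list that depends only on $S$.

*Step 2: the graph $S'/H$ has bounded size.* Suppose a vertex stabilizer $H_x$ of $S'$ fixes an edge $[x,y]$. As $S'$ is reduced, $y=hx$ for some $h\in H$, so $H_x\le hH_xh^{-1}$. Equality holds, because $H_x\in\mathcal A$ and ascending chains in $\mathcal A$ stabilize. Repeating this along paths, we see that every vertex fixed by $H_x$ lies in the orbit of $x$ and has stabilizer $H_x$.

So distinct vertices of $S'/H$ give distinct conjugacy classes of maximal elliptic subgroups of $H$. At most $|V(S/G)|$ of these classes come from inner vertices. Each of the others is represented by a maximal elliptic subgroup of $G_\varepsilon$, for some edge $\varepsilon$ of $T$ at $v$.

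There are at most $2d$ orbits of such edges under $H$. By (T4), $G_\varepsilon$ fixes a vertex of $S$, or acts on a line by translations or dihedrally. So it has at most two conjugacy classes of maximal elliptic subgroups. Therefore
$$|V(S'/H)|\le|V(S/G)|+4d .$$
The Mayer–Vietoris sequence of $T$ bounds the first Betti number:
$$b_1(S'/H)\le b_1(H)\le b_1(G)+d\max_{A\in\mathcal A}b_1(A).$$
So there are finitely many possibilities for the graph $S'/H$.

*Step 3: the vertex groups and attaching maps.* Identify each edge group of $S'/H$, by a conjugation, with a member of the finite list of Step 1. Each vertex group $H_s$ becomes a marked group, over one of finitely many tuples $(E_j)$. It remains to see that finitely many equivalence classes occur.

If $s$ is not inner, this is Lemma 5(b).

If $s$ is inner, then $H_s=G_s$, and after conjugating in $G$ there are finitely many choices of $s$. The image of each $i_j$ fixes both $s$ and some edge of $S$, so it fixes an edge $e$ at $s$. There are finitely many such $e$ modulo $G_s$. By Lemma 5(a) with $B=G_e$, there are finitely many choices of $i_j$ modulo $\operatorname{Inn}(G_s)$.

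Thus $H$ is the fundamental group of one of finitely many graphs of groups. ∎

This completes the proof of Theorem 1.

## 6. Virtually abelian parabolic subgroups

**Proof of Theorem 2.** Commutativity of the parabolic subgroups was used only for the finiteness in (F2) and for Lemma 5. It suffices to prove these for subgroups $B$ of a fixed finitely generated virtually abelian $M\in\mathcal M$. As before we may assume the $E_j$ are infinite. The case $m=0$ of the argument gives the finiteness in (F2).

Let $L\triangleleft M$ be free abelian of finite index. Two conjugations $E_j\to M$ differ by an inner automorphism of $M$. After sorting them into finitely many classes, we may assume they differ by conjugation by elements of $L$. This fixes the subgroup $E_j^0=i_j^{-1}(L)$, the restriction of $i_j$ to $E_j^0$, and the induced map $E_j\to M/L$.

Put $\Lambda=B\cap L$. The homomorphisms $E_j\to B$ with these data, if any exist, are classified up to $\Lambda$-conjugacy by the finite group $H^1(E_j/E_j^0,\Lambda)$. This proves (a).

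For (b), also fix the image $F$ of $B$ in $M/L$. The $\mathbb ZF$-module $\Lambda$ contains the fixed submodule $A\le L$ generated by the $i_j(E_j^0)$. Let $\Lambda_0/A$ be the torsion submodule of $\Lambda/A$. There are finitely many choices of $\Lambda_0$.

By the Jordan–Zassenhaus theorem, there are finitely many $\mathbb ZF$-lattices of each rank up to isomorphism, so finitely many choices of $\Lambda/\Lambda_0$. The groups $\operatorname{Ext}^1_{\mathbb ZF}(\Lambda/\Lambda_0,\Lambda_0)$ and $H^2(F,\Lambda)$ are finitely generated and killed by $|F|$, hence finite. So there are finitely many extensions $1\to\Lambda\to B\to F\to1$, up to isomorphisms that are the identity on $A$ and on $F$. Such isomorphisms preserve the data fixed above. The finiteness of $H^1$ now proves (b). ∎

## Appendix: proof of (S)

This is Delzant's argument [Sw], rearranged. For a finitely generated group with Grushko decomposition $B=A_1*\dots*A_p*F_q$, put $c(B)=(p+q,q)$, ordered lexicographically. Scott's theorem [Sc] (see also [Sw, Theorem 1.1]) says that an epimorphism $B\to B'$ is an isomorphism if it is injective on each $A_i$ and $c(B)=c(B')$.

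Fix a finitely generated free group $F$ mapping onto $G$, and consider only intermediate quotients $F\twoheadrightarrow B\twoheadrightarrow G$. By Grushko's theorem, $c$ takes finitely many values on them. Call $B$ *good* if its factors $A_i$ inject into $G$. For finitely presented $P$, let $w(P)$ be the largest value of $c$ on a good quotient of $P$. Choose $P$ minimizing $w$, and a good quotient $B$ of $P$ with $c(B)=w(P)$.

Let $b\in\ker(B\to G)$. As $P$ is finitely presented, $P\to B$ factors through an epimorphism onto some $\widehat B=\widehat A_1*\dots*\widehat A_p*F_q$, where each $\widehat A_i$ is finitely presented and maps onto $A_i$. Kill a lift of $b$ in $\widehat B$. By the choice of $P$, the result has a good quotient $B'$ with $c(B')=w(P)$.

Let $A_i'$ be the image of $\widehat A_i$ in $B'$. By Kurosh's theorem, $A_1'*\dots*A_p'*F_q$ is a good quotient of $P$. By maximality of $c(B)$, each $A_i'$ is indecomposable, so it injects into $G$. Hence $\widehat B\to B'$ induces an epimorphism $B\to B'$ that is injective on each $A_i$ and kills $b$. Scott's theorem gives $b=1$. So $B=G$ and $w(P)=(1,0)$.

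Given a $P$-tree as in (S), replace the groups of its quotient graph of groups by their images in $G$. This gives a good quotient of $P$, split over trivial edge groups. It is indecomposable because $w(P)=(1,0)$. So it equals one of its vertex groups, which therefore maps onto $G$. ∎

## References

- [De] T. Delzant, *Sur l'accessibilité acylindrique des groupes de présentation finie*, Ann. Inst. Fourier 49 (1999), 1215–1224.
- [Du] M. J. Dunwoody, *The accessibility of finitely presented groups*, Invent. Math. 81 (1985), 449–457.
- [GL11] V. Guirardel and G. Levitt, *Trees of cylinders and canonical splittings*, Geom. Topol. 15 (2011), 977–1012.
- [GL15] V. Guirardel and G. Levitt, *Splittings and automorphisms of relatively hyperbolic groups*, Groups Geom. Dyn. 9 (2015), 599–663.
- [GL16] V. Guirardel and G. Levitt, *Vertex finiteness for splittings of relatively hyperbolic groups*, Israel J. Math. 212 (2016). Numbering follows arXiv:1311.2835.
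- [GL17] V. Guirardel and G. Levitt, *JSJ decompositions of groups*, Astérisque 395 (2017). Statement (D) is Proposition 4.4 ("Dunwoody's accessibility") of the earlier version, arXiv:0911.3173.
- [Li] P. A. Linnell, *On accessibility of groups*, J. Pure Appl. Algebra 30 (1983), 39–46.
- [Os] D. Osin, *Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems*, Mem. Amer. Math. Soc. 179 (2006), no. 843.
- [Sc] G. P. Scott, *Finitely generated 3-manifold groups are finitely presented*, J. London Math. Soc. (2) 6 (1973), 437–440.
- [Seg] D. Segal, *Polycyclic Groups*, Cambridge University Press, 1983.
- [Sel] Z. Sela, *Acylindrical accessibility for groups*, Invent. Math. 129 (1997), 527–565.
- [Ser] J.-P. Serre, *Trees*, Springer, 1980.
- [Sw] G. A. Swarup, *Delzant's variation on Scott complexity*, arXiv:math/0401308.
- [We] R. Weidmann, *On accessibility of finitely generated groups*, Q. J. Math. 63 (2012); arXiv:math/0702185.
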